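\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\del}}
\newcommand{\cinf}{\mathcal{C}^\infty}
\newcommand{\Har}{\mathcal{H}}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\arsinh}{arsinh}

\title[Bott-Chern harmonic $(1,1)$-forms]{Bott-Chern harmonic $(1,1)$-forms
on almost Hermitian $4$-manifolds by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,J,g,\omega)$ be a connected compact almost Hermitian $4$-manifold.
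Piovani and Tomassini proved that the dimension $h^{1,1}_{BC}$ of the space of
Bott-Chern harmonic $(1,1)$-forms is $b^-$ or $b^-+1$, and Holt then excluded
the first value. Both proofs rely on Gauduchon's theorem and on the strong
maximum principle. We give a proof which needs neither. The theorem of Piovani
and Tomassini follows from two integrations by parts and the Cauchy-Schwarz
inequality, applied directly to the given metric. Adding the Fredholm
alternative and the Hodge decomposition, we also recover Holt's equality
$h^{1,1}_{BC}=b^-+1$.
\end{abstract}

\maketitle

\section{Introduction}

On a compact Hermitian manifold, Bott-Chern cohomology is represented by the
kernel of the fourth order operator
\begin{equation}\label{eq-lapl}
\tilde\Delta_{BC}=
\del\delbar\delbar^*\del^*+\delbar^*\del^*\del\delbar
+\del^*\delbar\delbar^*\del+\delbar^*\del\del^*\delbar
+\del^*\del+\delbar^*\delbar,
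\end{equation}
which goes back to Kodaira and Spencer, \cite{KS}, and is called the
\emph{Bott-Chern Laplacian}, see Schweitzer, \cite{S}. Consequently the
dimension $h^{p,q}_{BC}$ of its kernel $\Har^{p,q}_{BC}$ on $(p,q)$-forms is
the same for all Hermitian metrics. Formula \eqref{eq-lapl} makes sense on any
almost Hermitian manifold $(M,J,g,\omega)$, but without integrability this
cohomological description is lost, and $h^{p,q}_{BC}$ can vary with the metric,
\cite{Ho}.

In real dimension $4$ and bidegree $(1,1)$, the answer is nevertheless
topological. Let $b^-$ be the dimension of the space of harmonic anti-self-dual
$2$-forms. Following the work of Holt and Zhang, \cite{HZ}, and of Tardini and
Tomassini, \cite{TT}, on the Dolbeault Laplacian, Piovani and Tomassini proved
in \cite{PT} that $h^{1,1}_{BC}\in\{b^-,b^-+1\}$. Their argument starts by
replacing $\omega$ with a conformal metric such that $\del\delbar\omega=0$.
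This metric is provided by Gauduchon's theorem, \cite{Ga}, whose proof combines
Fredholm theory with the strong maximum principle, see \cite[Section 2]{A} for
a recent account. They then show that the trace of a Bott-Chern harmonic form
solves a second order equation, check ellipticity in a local frame, and apply
the strong maximum principle once more to see that the trace is constant.
Building on this description, Holt proved that $h^{1,1}_{BC}=b^-+1$, see
\cite[Theorem 4.2]{Ho}. These are the simplest proofs known to us.

In this note we keep the metric fixed, and we do not try to make the trace
constant. We only show that the trace vanishes as soon as its integral does.
This gives the main theorem of \cite{PT} in the following form.

\begin{theorem*}[Theorem \ref{thm-main}]
On a connected compact almost Hermitian $4$-manifold $(M,J,g,\omega)$, a form
$\phi\in\Har^{1,1}_{BC}$ is harmonic and anti-self-dual if and only if
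$\int_M\phi\wedge\omega=0$. In particular, $h^{1,1}_{BC}\in\{b^-,b^-+1\}$.
\end{theorem*}

The proof uses Stokes' theorem, the Cauchy-Schwarz inequality, and the fact
that a top degree form with zero integral is exact. No elliptic equation has to
be solved, and no maximum principle or regularity theory is involved. Linear
elliptic theory enters only when we decide between the two values.

\begin{theorem*}[Theorem \ref{thm-sharp}]
Every connected compact almost Hermitian $4$-manifold has $h^{1,1}_{BC}=b^-+1$.
\end{theorem*}

Neither statement is new: the contribution of this note is the proof. Its only
analytic step for the first theorem is Lemma \ref{lem-key}, on the equation
$d^*(df+f\theta)=0$. The conclusion of that lemma is known from the proof of
Gauduchon's theorem, and its analogue for the Neumann problem in Euclidean
domains is due to Droniou and V\'azquez, \cite{DV}. We prove it from scratch by
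a smooth variant of Trudinger's logarithmic test function method, see
\cite[proof of Theorem 10.7]{GT}. For the second theorem we borrow the index
argument from \cite{Ga} and the use of the Hodge decomposition from \cite{Ho}.

In section \ref{sec-prel} we fix the notation and collect the linear algebra we
need. Section \ref{sec-scalar} contains the lemma. In section \ref{sec-h11} we
prove the two theorems and specialize them to Gauduchon and almost K\"ahler
metrics.

\section{Preliminaries}\label{sec-prel}

As in \cite{PT}, manifolds are connected and have no boundary. Functions and
forms are smooth. On a compact oriented Riemannian manifold we write
$\langle\cdot,\cdot\rangle$ for the pointwise inner product, and
$(\cdot,\cdot)$, $\|\cdot\|$ for the $L^2$ inner product and norm.

Let $(M,J,g,\omega)$ be a compact almost Hermitian manifold of real dimension
$4$, with $\omega=g(J\cdot,\cdot)$ and volume form $\vol=\omega^2/2$. Let
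$A^{p,q}$ be the space of $(p,q)$-forms and $*$ the $\C$-linear Hodge operator.
The exterior differential has components of bidegrees $(2,-1)$, $(1,0)$,
$(0,1)$, $(-1,2)$, and the middle two are $\del$ and $\delbar$. The formal
adjoints are $d^*=-{*d*}$, $\del^*=-{*\delbar*}$, $\delbar^*=-{*\del*}$.
Since $A^{p,q}=0$ when $p>2$ or $q>2$, we have, whether or not $J$ is
integrable,
\begin{equation}\label{eq-types}
d=\del+\delbar\ \text{ on }A^{1,1},\qquad d=\del\ \text{ on }A^{1,2}.
\end{equation}

The operator \eqref{eq-lapl} is the sum of the operators $P^*P$, where $P$ runs
through $\delbar^*\del^*$, $\del\delbar$, $\delbar^*\del$, $\del^*\delbar$,
$\del$, $\delbar$. Hence $\tilde\Delta_{BC}\phi=0$ if and only if $\del\phi$,
$\delbar\phi$ and $\delbar^*\del^*\phi$ vanish. For $\phi\in A^{1,1}$ we have
$\delbar^*\del^*\phi=-{*\del\delbar{*\phi}}$, so that
\begin{equation}\label{eq-harm}
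\Har^{1,1}_{BC}=\{\phi\in A^{1,1}\,:\,d\phi=0,\ \del\delbar{*\phi}=0\}.
\end{equation}

Take a local orthonormal coframe $e^1,\dots,e^4$ such that
$\omega=e^{12}+e^{34}$ and $\zeta^1=e^1+ie^2$, $\zeta^2=e^3+ie^4$ have type
$(1,0)$. The forms $e^{12}-e^{34}$, $e^{13}+e^{24}$, $e^{14}-e^{23}$ span the
anti-self-dual forms, and together with $\omega$ they span the $(1,1)$-forms.
Thus the elements of $A^{1,1}$ are exactly the forms
\begin{equation}\label{eq-dec}
\phi=f\omega+\gamma,\qquad f\in\cinf(M,\C),\quad *\gamma=-\gamma,
\end{equation}
where $f$ and $\gamma$ are determined by $\phi$, and
\begin{equation}\label{eq-star2}
*\phi=2f\omega-\phi,\qquad \phi\wedge\omega=2f\vol.
\end{equation}
Moreover $*\zeta^k=-i\zeta^k\wedge\omega$ for $k=1,2$. Conjugating, we obtain
for every complex $1$-form $\eta=\eta^{1,0}+\eta^{0,1}$
\begin{equation}\label{eq-star1}
*\eta=i(\eta^{0,1}-\eta^{1,0})\wedge\omega.
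\end{equation}
In particular, wedging with $\omega$ is an isomorphism from $1$-forms to
$3$-forms, and there is a unique real $1$-form $\theta$, the \emph{Lee form},
with $d\omega=\theta\wedge\omega$.

Finally, an anti-self-dual form on $M$ is harmonic if and only if it is closed.
We denote by $\Har^-_\C$ the space of closed anti-self-dual complex $2$-forms.
It is contained in $A^{1,1}$ and has complex dimension $b^-$.

\section{A scalar equation}\label{sec-scalar}

Given a real $1$-form $\theta$ on a Riemannian manifold, define on functions
\begin{equation}\label{eq-L}
Lf=d^*(df+f\theta).
\end{equation}

\begin{lemma}\label{lem-key}
Let $(M,g)$ be a compact oriented Riemannian manifold and $\theta$ a real
$1$-form. If $f\in\cinf(M,\C)$ satisfies $Lf=0$ and $\int_Mf\vol=0$, then
$f=0$.
\end{lemma}

\begin{proof}
The real and imaginary parts of $f$ satisfy the same hypotheses, so let $f$ be
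real. For $t>0$ set
\[
u_t=\arsinh(tf),\qquad\text{so that}\qquad du_t=\frac{t\,df}{\sqrt{1+t^2f^2}}.
\]
Pairing $Lf=0$ with the function $t\arctan(tf)$, we get
\[
0=\int_M\Big\langle df+f\theta,\frac{t^2\,df}{1+t^2f^2}\Big\rangle\vol
=\|du_t\|^2+\int_M\frac{tf}{\sqrt{1+t^2f^2}}\,\langle\theta,du_t\rangle\vol.
\]
The last fraction has absolute value less than $1$. By the Cauchy-Schwarz
inequality, $\|du_t\|\le\|\theta\|$ for all $t>0$.

Since $M$ is connected and $\int_Mf\vol=0$, there is a real form $\beta$ with
$f\vol=d\beta$, see \cite[Chapter I, \S5]{BT}. By Stokes' theorem,
\[
\int_Mf\arsinh(tf)\vol=\int_Mu_t\,d\beta=-\int_Mdu_t\wedge\beta
\le\|\theta\|\,\|\beta\|\qquad\forall t>0.
\]
The integrand on the left equals $|f|\arsinh(t|f|)\ge0$. If $|f|\ge c>0$ on a
nonempty open set $U$, the integral is at least $c\arsinh(tc)\int_U\vol$, which
is unbounded as $t\to+\infty$. Therefore $f=0$.
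\end{proof}

\section{Bott-Chern harmonic $(1,1)$-forms in dimension $4$}\label{sec-h11}

In this section $L$ is the operator \eqref{eq-L} associated with the Lee form
$\theta$. We first rewrite the second condition in \eqref{eq-harm}.

\begin{proposition}\label{prop-red}
Let $(M,J,g,\omega)$ be a compact almost Hermitian $4$-manifold, and write
$\phi\in A^{1,1}$ as $\phi=f\omega+\gamma$ according to \eqref{eq-dec}. Then
\[
\phi\in\Har^{1,1}_{BC}\ \iff\ d\phi=0,\ Lf=0.
\]
\end{proposition}

\begin{proof}
Put $\eta=df+f\theta$, so that $d(f\omega)=\eta\wedge\omega$. By
\eqref{eq-star1} and \eqref{eq-types},
\[
*\eta=i(\delbar-\del)(f\omega)=2i\,\delbar(f\omega)-i\,d(f\omega).
\]
Applying $d$ and using \eqref{eq-types} again, we find
\begin{equation}\label{eq-id}
2i\,\del\delbar(f\omega)=d{*\eta}=-(Lf)\vol.
\end{equation}
If $d\phi=0$, then $\delbar\phi=0$, and \eqref{eq-star2} gives
$\del\delbar{*\phi}=2\del\delbar(f\omega)=i(Lf)\vol$. The claim follows from
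\eqref{eq-harm}.
\end{proof}

We can now prove the theorem of Piovani and Tomassini.

\begin{theorem}\label{thm-main}
Let $(M,J,g,\omega)$ be a compact almost Hermitian $4$-manifold. The linear map
\[
\tau:\Har^{1,1}_{BC}\to\C,\qquad\tau(\phi)=\int_M\phi\wedge\omega,
\]
has kernel $\Har^-_\C$. In particular, $h^{1,1}_{BC}\in\{b^-,b^-+1\}$.
\end{theorem}

\begin{proof}
A form in $\Har^-_\C$ is closed and has $f=0$ in \eqref{eq-dec}, so it lies in
$\ker\tau$ by Proposition \ref{prop-red} and \eqref{eq-star2}. Conversely, let
$\phi=f\omega+\gamma\in\ker\tau$. Then $Lf=0$ and
$2\int_Mf\vol=\tau(\phi)=0$, hence $f=0$ by Lemma \ref{lem-key}. Thus
$\phi=\gamma$ is closed and anti-self-dual. Finally, $\tau$ has rank $0$
or $1$.
\end{proof}

To determine the rank of $\tau$ we use two general facts about a compact
oriented Riemannian manifold.
\begin{itemize}
\item[(a)] An elliptic differential operator $P$ and its formal adjoint $P^*$
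have finite dimensional kernels, and the index $\dim\ker P-\dim\ker P^*$
depends only on the principal symbol of $P$, see
\cite[Chapter III, \S\S5, 7]{LM}.
\item[(b)] Every form can be written as $h+d\alpha+d^*\beta$ with $h$ harmonic,
see \cite[Theorem 6.8]{W}.
\end{itemize}

\begin{theorem}\label{thm-sharp}
Let $(M,J,g,\omega)$ be a compact almost Hermitian $4$-manifold. Then
$h^{1,1}_{BC}=b^-+1$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm-main}, it is enough to find a form in $\Har^{1,1}_{BC}$
which is not anti-self-dual. We construct its two components in turn.

(I) The operator $L$ has the same principal symbol as the formally self-adjoint
elliptic operator $d^*d$ on functions, so it has index $0$ by (a). Its adjoint
$L^*u=d^*du+\langle du,\theta\rangle$ annihilates the constants. Hence there is
a function $f\not\equiv0$ with $Lf=0$.

(II) By (b), write $f\omega=h+d\alpha+d^*\beta$. The form
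$\gamma={*d^*\beta}-d^*\beta$ is anti-self-dual, and $*d^*\beta=-d{*\beta}$.
Therefore
\[
\phi=f\omega+\gamma=h+d\alpha-d{*\beta}
\]
is a closed $(1,1)$-form. It belongs to $\Har^{1,1}_{BC}$ by Proposition
\ref{prop-red}, and it is not anti-self-dual because $f\not\equiv0$.
\end{proof}

The descriptions of $\Har^{1,1}_{BC}$ given in \cite{PT} for special metrics
also follow from Lemma \ref{lem-key}, without using (a) or (b).

\begin{corollary}\label{cor-special}
Let $(M,J,g,\omega)$ be a compact almost Hermitian $4$-manifold. If
$\del\delbar\omega=0$, then $\Har^{1,1}_{BC}$ consists of the closed forms
$c\,\omega+\gamma$ with $c\in\C$ and $*\gamma=-\gamma$. If $d\omega=0$, then
$\Har^{1,1}_{BC}=\C\,\omega\oplus\Har^-_\C$.
\end{corollary}

\begin{proof}
If $\del\delbar\omega=0$, then $L1=0$ by \eqref{eq-id}. Given $f\in\ker L$ with
mean value $c$, Lemma \ref{lem-key} applied to $f-c$ yields $f=c$. So
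$\ker L=\C$, and Proposition \ref{prop-red} gives the first claim. If
$d\omega=0$, then $c\,\omega+\gamma$ is closed exactly when $\gamma$ is.
\end{proof}

\begin{remark}
Step (II) applies to every $f\in\ker L$. Hence $f\omega+\gamma\mapsto f$
induces an isomorphism $\Har^{1,1}_{BC}/\Har^-_\C\cong\ker L$, and the theorem
of Piovani and Tomassini is equivalent to the inequality $\dim\ker L\le1$,
which is immediate from Lemma \ref{lem-key}. By \eqref{eq-id}, Gauduchon's
theorem says in addition that $\ker L$ contains an everywhere positive
function. We have neither used nor reproved this: the function $f$ in the proof
of Theorem \ref{thm-sharp} only has to be nonzero at one point.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A} D. Angella, Almost-Hermitian and Hermitian metrics,
{\tt arXiv:2607.26673}, 2026.

\bibitem{BT} R. Bott, L.W. Tu, {\em Differential Forms in Algebraic Topology},
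Graduate Texts in Mathematics, 82, Springer, 1982.

\bibitem{DV} J. Droniou, J.-L. V\'azquez, Noncoercive convection-diffusion
elliptic problems with Neumann boundary conditions, {\em Calc. Var. Partial
Differential Equations} {\bf 34} (2009), 413--434.

\bibitem{Ga} P. Gauduchon, Le th\'eor\`eme de l'excentricit\'e nulle,
{\em C. R. Acad. Sci. Paris S\'er. A-B} {\bf 285} (1977), 387--390.

\bibitem{GT} D. Gilbarg, N.S. Trudinger, {\em Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Ho} T. Holt, Bott-Chern and $\delbar$ harmonic forms on almost
Hermitian 4-manifolds, {\tt arXiv:2111.00518}, 2021.

\bibitem{HZ} T. Holt, W. Zhang, Harmonic forms on the Kodaira-Thurston
manifold, {\tt arXiv:2001.10962}, 2020.

\bibitem{KS} K. Kodaira, D.C. Spencer, On deformations of complex analytic
structures, III. Stability theorems for complex structures,
{\em Ann. Math. (2)} {\bf 71} (1960), 43--76.

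\bibitem{LM} H.B. Lawson, M.-L. Michelsohn, {\em Spin Geometry}, Princeton
University Press, 1989.

\bibitem{PT} R. Piovani, A. Tomassini, Bott-Chern Laplacian on almost Hermitian
manifolds, {\tt arXiv:2107.05048}, 2021.

\bibitem{S} M. Schweitzer, Autour de la cohomologie de Bott-Chern,
{\tt arXiv:0709.3528}, 2007.

\bibitem{TT} N. Tardini, A. Tomassini, $\delbar$-harmonic forms on
4-dimensional almost-Hermitian manifolds, {\tt arXiv:2104.10594}, 2021.

\bibitem{W} F.W. Warner, {\em Foundations of Differentiable Manifolds and Lie
Groups}, Graduate Texts in Mathematics, 94, Springer, 1983.

\end{thebibliography}

\end{document}
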